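\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{LemmaDefinition}[Theorem]{Lemma -- Definition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Remarks}{Remarks}

\newcommand*\scal[2]{\langle #1\mid #2\rangle}
\newcommand*\card[1]{\left|#1\right|}
\newcommand*\ZZ{\mathbb{Z}}
\newcommand*\RR{\mathbb{R}}
\newcommand*\Fbar{\overline{\mathbb{F}}_p}

\title{The design strength of lattices\\ is polylogarithmic in almost all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
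For a set of integers $n$ of density one, we prove that no lattice of rank $n$
has all its shells spherical $t$-designs with $t>3(\log n)^{2.1}$.
We also prove that no lattice of rank between $2$ and $119$ has all its shells
$12$-designs. Nothing is assumed on the determinant, the minimum or the
automorphisms. The proofs rest on the reduction of theta series modulo a large prime.
\end{abstract}

\section*{Introduction}

Let $\Lambda$ be a lattice of rank $n\ge2$ in the Euclidean space $\RR^n$.
Its \emph{shells} are the nonempty sets of the form
\[
  \Lambda_m:=\{x\in\Lambda\mid\scal xx=m\},\qquad m>0.
\]
We call \emph{strength} of $\Lambda$, and we denote by $t(\Lambda)$, the largest
integer $t$ such that every shell is a spherical $t$-design in the sense of
\cite{DGS}. (The definition is recalled in Section~\ref{SectDesigns}.)

Venkov proved with theta series that an extremal even selfdual lattice whose rank
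is a multiple of $24$ has strength at least $11$ \cite{Venkov84}. Such lattices are
known in ranks $24$, $48$ and $72$. The Barnes--Wall lattices give strength at least
$7$ in infinitely many ranks; see the survey \cite{Nebe}. No lattice of strength
larger than $11$ is known. This leads to two questions:
\begin{enumerate}
  \item[(1)] How large can the strength of a lattice of rank $n$ be?
  \item[(2)] In which ranks, if any, can all shells of a lattice be $12$-designs?
\end{enumerate}

For Question~(1), the only bound for arbitrary lattices that we know from the
literature is linear in $n$. It comes from counting minimal vectors
(Lemma~\ref{LemFisher} below).

Question~(2) was studied for even selfdual lattices by Bannai, Koike, Shinohara and
Tagami \cite{BKST}, who exclude many cases and leave many others open. They also
study when an extremal modular form is congruent modulo $p$ to a series in $q^p$,
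and their article is the closest to ours. Nossek has shown that the minimal vectors
of an integral lattice of minimum at most $11$ never form a $12$-design
\cite{Nossek}. The related question for a single shell is discussed in
\cite[\S5]{BannaiMiezaki}.

Our main result replaces the linear bound by a polylogarithmic one in almost all
dimensions.

\begin{TheoremA}
There is a constant $\delta>0$ with the following property. For all integers
$2\le n\le X$, with $O\bigl(X/(\log X)^{\delta}\bigr)$ exceptions, every lattice
$\Lambda$ of rank $n$ satisfies
\[
  t(\Lambda)\le 3\,(\log n)^{2.1}.
\]
\end{TheoremA}

Cram\'er's conjecture on gaps between primes would give $t(\Lambda)=O((\log n)^2)$
without any exception; see the end of Section~\ref{SectAlmostAll}.

The next result answers Question~(2) in all ranks below $120$. In this range, the
strength $11$ of the Leech lattice is therefore the largest possible.

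\begin{TheoremB}
Let $\Lambda$ be a lattice of rank $n$, with $2\le n\le119$.
\begin{enumerate}
  \item[(i)] If all shells of $\Lambda$ are $10$-designs, then
  $n\in\{24,48,64,72,92,96,104,113\}$.
  \item[(ii)] Some shell of $\Lambda$ is not a $12$-design.
\end{enumerate}
\end{TheoremB}

Both theorems follow from a necessary condition which involves nothing but the rank.

\begin{TheoremC}
Let $j\ge1$, and suppose that all shells of some lattice of rank $n$ are spherical
$(2j+2)$-designs. Then every prime factor $p>2j+1$ of $n+2j$ satisfies
\[
  \frac{n+2j}{p}\ge2j.
\]
\end{TheoremC}

Equality occurs for the root lattice $\mathbf{E}_8$, for the Leech lattice, and for
the extremal lattices of ranks $48$ and $72$.

We do \emph{not} prove that the strength is bounded by an absolute constant.
Theorem~C cannot give this, since for fixed $t$ it excludes only a set of ranks of
density zero. Our results also say nothing about lattices for which only some of the
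shells are designs.

\medbreak
The proof of Theorem~C has three steps. First, the moments of a shell are integers;
this argument goes back to Venkov \cite{Venkov01} and is used in \cite{BKST}. We
deduce that the theta series is, modulo $p$, a series in $q^{p^{a+1}}$, where $a$
depends on the lattice. Second, the square of the theta series is, after a rescaling,
congruent to a modular form of level prime to $p$ and of weight at most $p^an$. Here
we adapt an idea of Skoruppa \cite{Skoruppa}. Third, a theorem of Katz \cite{Katz77}
allows us to extract $a+1$ successive $p$-th roots. The unknown exponent $a$ cancels,
and this is why no hypothesis on the determinant is needed.

Sections \ref{SectDesigns} and \ref{SectPrime} deal with designs and with the
divisibility of the cardinalities of shells. Sections \ref{SectTheta} and
\ref{SectKatz} deal with modular forms modulo $p$. Theorem~C is proved in
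Section~\ref{SectCondition}, and Theorems A and B in Sections \ref{SectAlmostAll} and
\ref{SectSmall}.

\part{General theory}

\section{Spherical designs and strength}\label{SectDesigns}

A nonempty finite subset $Y$ of a sphere centred at the origin of $\RR^n$ is a
\emph{spherical $t$-design} if each polynomial of degree at most $t$ has the same
mean value on $Y$ as on the sphere. If $Y=-Y$, odd polynomials have mean zero, so
that $Y$ is a $(2s+1)$-design as soon as it is a $2s$-design.

\begin{Definition}
The \emph{strength} $t(\Lambda)$ of a lattice $\Lambda$ of rank $n\ge2$ is the
largest integer $t$ such that all shells of $\Lambda$ are spherical $t$-designs.
\end{Definition}

The strength is finite by Lemma~\ref{LemFisher} below, and it is odd. The three lemmas
of this section are classical; see \cite{DGS} and \cite{Venkov01}. We write
$\Lambda^\sharp$ for the dual lattice.

\begin{Lemma}\label{LemMoments}
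Let $Y$ be a spherical $2l$-design consisting of vectors of norm $m$. For every
$y\in\RR^n$,
\[
  \sum_{x\in Y}\scal xy^{2l}
  =\frac{1\cdot3\cdots(2l-1)}{n(n+2)\cdots(n+2l-2)}\,\card{Y}\,m^l\,\scal yy^l .
\]
\end{Lemma}

\begin{proof}
Let $G$ be a standard Gaussian vector in $\RR^n$. The mean of $\scal Gy^{2l}$ is
$1\cdot3\cdots(2l-1)\scal yy^l$, and that of $\scal GG^l$ is $n(n+2)\cdots(n+2l-2)$.
The length and the direction of $G$ are independent, so the quotient of these two
numbers is the mean of $\scal xy^{2l}$ on the unit sphere.
\end{proof}

\begin{Lemma}\label{LemRational}
If a shell of $\Lambda$ is a $2$-design, then $\Lambda$ is proportional to an even
integral lattice.
\end{Lemma}

\begin{proof}
Let $\Lambda_m$ be this shell and let $c=m\card{\Lambda_m}/n$. Polarising
Lemma~\ref{LemMoments} for $l=1$, we obtain
\[
  c\,\scal y{y'}=\sum_{x\in\Lambda_m}\scal xy\scal x{y'}\in\ZZ
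  \qquad\text{for all } y,y'\in\Lambda^\sharp .
\]
Hence a Gram matrix of $\Lambda^\sharp$ is proportional to a rational matrix. So is
its inverse, which is a Gram matrix of $\Lambda$.
\end{proof}

\begin{Lemma}\label{LemFisher}
If the minimal vectors of $\Lambda$ form a $2s$-design, then
\[
  \binom{n+s-1}{s}\le2^n-1 .
\]
\end{Lemma}

\begin{proof}
The minimal vectors form a $(2s+1)$-design, so there are at least
$2\binom{n+s-1}{s}$ of them \cite[Thm.~5.12]{DGS}. None of them lies in $2\Lambda$.
If two of them, $x$ and $x'$, are congruent modulo $2\Lambda$, then the norms of the
lattice vectors $(x+x')/2$ and $(x-x')/2$ add up to the minimum of $\Lambda$. One of
these two vectors is then zero, that is $x'=\pm x$. Thus there are at most
$2(2^n-1)$ minimal vectors.
\end{proof}

\section{Shells modulo an odd prime}\label{SectPrime}

In this section and in the next one, $\Lambda$ is an even lattice of rank $n$ and
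$p$ is an odd prime. We write $v_p$ for the $p$-adic valuation.

\begin{LemmaDefinition}\label{LemFrame}
There exist pairwise orthogonal vectors $b_1,\dots,b_n\in\Lambda$ which generate a
sublattice of finite index $d$ prime to $p$. We fix such vectors, and we set
\[
  \scal{b_i}{b_i}=p^{e_i}u_i\quad(p\nmid u_i),\qquad
  a:=\max_i e_i,\qquad R:=\sum_{i=1}^n p^{e_i}.
\]
The integers $u_i$ are even, and
\begin{equation}\label{EqR}
  R\equiv n\bmod(p-1),\qquad R\le p^an .
\end{equation}
\end{LemmaDefinition}

\begin{proof}
Let $\ZZ_{(p)}$ be the ring of rational numbers with denominator prime to $p$.
Consider the smallest valuation of a scalar product in $\Lambda\otimes\ZZ_{(p)}$.
Since $2\scal xy=\scal{x+y}{x+y}-\scal xx-\scal yy$ and $p$ is odd, it is attained by
the norm of some vector $b$. The line $\ZZ_{(p)}b$ then splits off as an orthogonal
summand. By induction, $\Lambda\otimes\ZZ_{(p)}$ has an orthogonal basis. We obtain
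the $b_i$ by clearing denominators, which are prime to $p$. The remaining assertions
follow from the definitions.
\end{proof}

\begin{Proposition}\label{PropDivisibility}
Let $j\ge1$. Suppose that all shells of $\Lambda$ are $(2j+2)$-designs, that $p$
divides $n+2j$, and that $p>2j+1$. Then
\[
  \card{\Lambda_m}\equiv0\bmod p
\]
for every positive integer $m$ which is not a multiple of $p^{a+1}$.
\end{Proposition}

\begin{proof}
We may assume that $\Lambda_m$ is not empty and that $e_1=a$. Set
$y=d\,b_1/\scal{b_1}{b_1}$. For $x\in\Lambda$, the vector $dx$ is an integral
combination of the $b_i$, and $\scal xy$ is its first coefficient. Therefore
$y\in\Lambda^\sharp$. Moreover $\scal yy=d^2/(p^au_1)$ has valuation $-a$.

By Lemma~\ref{LemMoments} with $l=j+1$, the number
\[
  \frac{1\cdot3\cdots(2j+1)}{n(n+2)\cdots(n+2j)}\,
  \bigl(m\scal yy\bigr)^{j+1}\,\card{\Lambda_m}
\]
is an integer. The fraction has negative valuation, because $p$ divides its
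denominator and not its numerator. Since $v_p(m)\le a$, we also have
$v_p(m\scal yy)\le0$. Hence $v_p(\card{\Lambda_m})\ge1$.
\end{proof}

\section{Theta series modulo an odd prime}\label{SectTheta}

The theta series of a lattice $L$ is
\[
  \Theta_L(q):=\sum_{x\in L}q^{\scal xx/2},\qquad q=e^{2i\pi z},\quad\Im z>0 .
\]
We call \emph{determinant} of $L$ the determinant of a Gram matrix. We need the
following classical fact \cite[Chap.~3]{Ebeling}: if $L$ is even, of rank $2k$, and if
$\ell$ is a multiple of twice its determinant, then $\Theta_L$ is a holomorphic
modular form of weight $k$ for the principal congruence subgroup $\Gamma(\ell)$.

The determinant of $\Lambda$ may be divisible by any power of $p$. We remove this
power at the cost of increasing the rank, by realising $\Lambda$ as the fixed lattice
of an automorphism whose order is a power of $p$. This idea is used in
\cite{Skoruppa} for lattices whose level is a power of $p$.

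\begin{Proposition}\label{PropLift}
There exist an integer $\ell\ge3$ prime to $p$ and a holomorphic modular form $F$ of
weight $R$ for $\Gamma(\ell)$, with expansion in $\ZZ[[q]]$, such that
\[
  F(q)\equiv\Theta_\Lambda\bigl(q^{d^2}\bigr)^2\bmod p .
\]
\end{Proposition}

\begin{proof}
Consider a Euclidean space of dimension $R$ with an orthogonal basis
\[
  c_{i,h}\qquad(1\le i\le n,\ \ h\in\ZZ/p^{e_i}\ZZ),
  \qquad\scal{c_{i,h}}{c_{i,h}}=u_i .
\]
Let $M_0$ be the lattice generated by this basis; it is even. The linear map given by
$b_i\mapsto\sum_h c_{i,h}$ preserves scalar products, and we use it to identify
$\RR^n$ with a subspace. We then have $d\Lambda\subseteq M_0$. Therefore
\[
  M:=\Lambda+M_0
\]
is a lattice of rank $R$, and $dM_0\subseteq dM\subseteq M_0$. It follows that $dM$
is even and that its determinant divides that of $dM_0$, which is
$\prod_i(d^2u_i)^{p^{e_i}}$. This number is prime to $p$.

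Let $\sigma$ be the isometry defined by $c_{i,h}\mapsto c_{i,h+1}$; its order is
$p^a$. It preserves $M_0$ and fixes $\Lambda$ pointwise, so it preserves $M$. Suppose
that $\lambda+c$ is fixed by $\sigma$, where $\lambda\in\Lambda$ and $c\in M_0$. Then
$c$ is fixed, so $c$ is an integral combination of the $b_i$ and lies in $\Lambda$.
Thus $\Lambda$ is exactly the set of fixed vectors of $\sigma$ in $M$.

Every other orbit of $\sigma$ in $M$ consists of vectors of equal norm, and its
cardinality is a multiple of $p$. Consequently
\[
  \Theta_{dM}(q)\equiv\Theta_{d\Lambda}(q)=\Theta_\Lambda\bigl(q^{d^2}\bigr)\bmod p .
\]
We take for $F$ the theta series of the orthogonal sum $dM\oplus dM$, and for $\ell$
four times the determinant of this sum.
\end{proof}

\section{Modular forms in characteristic $p$}\label{SectKatz}

Let $p\ge5$ be a prime and let $\ell\ge3$ be prime to $p$. We consider holomorphic
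modular forms of full level $\ell$ over $\Fbar$, for a fixed value of the Weil
pairing, as in \cite{Katz73,Katz77}. We call them \emph{forms modulo $p$}. The
following facts are standard \cite[Chap.~1 and \S2.0]{Katz73}.
\begin{itemize}
  \item[--] A form modulo $p$ of given weight is determined by its expansion at
  infinity, which lies in $\Fbar[[q^{1/\ell}]]$. The weight of a nonzero form is
  nonnegative.
  \item[--] A holomorphic modular form for $\Gamma(\ell)$ with expansion in
  $\ZZ[[q]]$ reduces to a form modulo $p$ of the same weight.
  \item[--] The Hasse invariant $A$ is a form modulo $p$ of weight $p-1$, with
  expansion $1$.
\end{itemize}
We also use the description of the kernel of $q\,\frac{d}{dq}$ given by the main
theorem of \cite{Katz77} and its corollaries.

\begin{Theorem}[Katz]\label{ThmKatz}
Let $f$ be a nonzero form modulo $p$ of weight $k$ whose expansion is annihilated by
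$q\,\frac{d}{dq}$. Then
\[
  f=A^{\rho}g^p,
\]
where $0\le\rho\le p-1$ and where $g$ is a form modulo $p$ whose weight $k'$ satisfies
$k=\rho(p-1)+pk'$.
\end{Theorem}

\begin{Lemma}\label{LemRoots}
Let $f$ be a nonzero form modulo $p$ of weight $k$ whose expansion is a power series
in $q^{p^e}$, where $e\ge0$. Then there is an integer $w$ such that
\[
  w\equiv k\bmod(p-1),\qquad 0\le p^ew\le k .
\]
\end{Lemma}

\begin{proof}
For $e=0$ we take $w=k$. If $e\ge1$, Theorem~\ref{ThmKatz} applies. The forms $g^p$
and $f$ have the same expansion, so that of $g$ is a power series in $q^{p^{e-1}}$.
Moreover $k'\equiv k\bmod(p-1)$ and $pk'\le k$. We conclude by induction on $e$.
\end{proof}

\section{A necessary condition on the rank}\label{SectCondition}

We can now prove Theorem~C.

\begin{Theorem}\label{ThmCondition}
Let $j\ge1$, and let $\Lambda$ be a lattice of rank $n$ with $t(\Lambda)\ge2j+2$.
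If $n+2j=rp$, where $r$ is an integer and $p>2j+1$ is prime, then $r\ge2j$.
\end{Theorem}

\begin{proof}
The strength does not change under rescaling, so by Lemma~\ref{LemRational} we may
assume that $\Lambda$ is even. Note that $p\ge5$. Let $d$, $a$ and $R$ be as in
Lemma~\ref{LemFrame}.

By Proposition~\ref{PropDivisibility}, the reduction of $\Theta_\Lambda$ modulo $p$ is
a power series in $q^{p^{a+1}}$ with constant term $1$. The same is then true of the
form $F$ of Proposition~\ref{PropLift}, which has weight $R$. Lemma~\ref{LemRoots}
provides an integer $w\equiv R\bmod(p-1)$ with $0\le p^{a+1}w\le R$. By \eqref{EqR},
\[
  w\equiv n\bmod(p-1),\qquad 0\le pw\le n .
\]
Since $n<rp$, the integer $r-w$ is positive. On the other hand,
\[
  r-w\equiv rp-n=2j\bmod(p-1).
\]
As $0<2j<p-1$, the smallest positive integer in this residue class is $2j$.
Therefore $r\ge r-w\ge2j$.
\end{proof}

\begin{Remarks}\
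\begin{enumerate}
  \item[(i)] The inequality is sharp. We have $r=2j$ in each of the following cases.
  \[
  \begin{array}{l|c|l}
    \text{lattice} & n & (j,p)\\ \hline
    \mathbf{E}_8 & 8 & (1,5)\\
    \text{Leech} & 24 & (1,13),\ (2,7)\\
    \text{extremal} & 48 & (2,13)\\
    \text{extremal} & 72 & (1,37),\ (2,19),\ (3,13)
  \end{array}
  \]
  \item[(ii)] A hypothesis on the minimal vectors alone would not be enough. Those
  of the lattice $K'_{21}$ form a $4$-design \cite{Venkov01}, although $21+2$ is
  prime.
\end{enumerate}
\end{Remarks}

\part{Bounds for the strength}

\section{Almost all dimensions}\label{SectAlmostAll}

For $n\ge2$, we set $\nu(n)=n$ if $n$ is odd and $\nu(n)=n/2$ if $n$ is even.

\begin{Lemma}\label{LemAlmostPrime}
Suppose that $\nu(n)+s=cp$, where $c$ and $s$ are integers with $1\le c<s$ and where
$p>2s+1$ is prime. If $n$ is odd, suppose moreover that $c$ is odd. Then every
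lattice of rank $n$ has strength at most $2s+1$.
\end{Lemma}

\begin{proof}
If $n$ is odd, then $s$ is even, and we set $j=s/2$ and $r=c$. If $n$ is even, we set
$j=s$ and $r=2c$. In both cases
\[
  n+2j=rp,\qquad p>2j+1,\qquad r<2j .
\]
By Theorem~\ref{ThmCondition}, the strength is at most $2j+1\le2s+1$.
\end{proof}

We therefore need an integer slightly larger than $\nu(n)$ which is the product of a
prime and a very small cofactor. Such integers are supplied by the following result,
which is contained in \cite[Thm.~1.1]{MT}.

\begin{Theorem}[Matom\"aki--Ter\"av\"ainen]\label{ThmMT}
There is a constant $\delta>0$ such that, for all but
$O\bigl(X/(\log X)^\delta\bigr)$ integers $x\in[2,X]$, there exist primes $p_1$ and
$p_2$ with
\[
  x<p_1p_2\le x+(\log x)^{2.1},\qquad(\log x)^{1.09}<p_1\le(\log x)^{1.1}.
\]
\end{Theorem}

We deduce Theorem~A.

\begin{Theorem}\label{ThmAlmostAll}
The number of integers $2\le n\le X$ for which some lattice of rank $n$ has strength
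larger than $3(\log n)^{2.1}$ is $O\bigl(X/(\log X)^\delta\bigr)$.
\end{Theorem}

\begin{proof}
Let $X$ be large. It suffices to consider the integers $n$ with $\sqrt X\le n\le X$.
Set
\[
  H:=\bigl\lceil(\log2X)^{1.1}\bigr\rceil,\qquad x:=\nu(n)+H .
\]
We have $x\le2X$, and each value of $x$ comes from at most two values of $n$. Hence
Theorem~\ref{ThmMT} applies to $x$ for all but $O(X/(\log X)^\delta)$ of these
integers $n$. For such an $n$, write $p_1p_2=\nu(n)+s$. Then
\[
  p_1\le H<s\le H+(\log x)^{2.1}.
\]
Since $X$ is large, the prime $p_1$ is odd and $p_2\ge\sqrt X/(2H)>2s+1$.
Lemma~\ref{LemAlmostPrime}, with $c=p_1$ and $p=p_2$, shows that every lattice
$\Lambda$ of rank $n$ satisfies
\[
  t(\Lambda)\le2H+2(\log x)^{2.1}+1 .
\]
Finally $H=O\bigl((\log n)^{1.1}\bigr)$ and $\log x\le\log n+1$. The right-hand side
is therefore at most $3(\log n)^{2.1}$ when $X$ is large enough.
\end{proof}

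\begin{Remark}
One may also apply Lemma~\ref{LemAlmostPrime} with $c=1$, taking for $p$ the least
prime larger than $\nu(n)+1$. The condition $p>2s+1$ holds for large $n$ by the prime
number theorem. If the gaps between primes of size $x$ are $O((\log x)^2)$, as
Cram\'er conjectured, this gives $t(\Lambda)=O((\log n)^2)$ for every lattice of every
rank $n\ge2$.
\end{Remark}

\section{Lattices of rank less than 120}\label{SectSmall}

Let us say that $n$ satisfies Condition $(P_j)$ if $n+2j$ is not of the form $rp$
with $r<2j$ and $p>2j+1$ prime. By Theorem~\ref{ThmCondition}, the rank of a lattice
of strength at least $2l$ satisfies $(P_1),\dots,(P_{l-1})$. The following is
Theorem~B.

\begin{Theorem}\label{ThmSmall}
Let $\Lambda$ be a lattice of rank $n$, with $2\le n\le119$, and suppose that
$t(\Lambda)\ge10$. Then
\[
  n\in\{24,48,64,72,92,96,104,113\}
\]
and $t(\Lambda)=11$.
\end{Theorem}

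\begin{proof}
For $n=2,\dots,12$, the numbers $\binom{n+4}5$ are
\[
  6,\ 21,\ 56,\ 126,\ 252,\ 462,\ 792,\ 1287,\ 2002,\ 3003,\ 4368 .
\]
Each of them exceeds $2^n-1$. Lemma~\ref{LemFisher} therefore gives $n\ge13$, so that
$21\le n+8\le127$.

By $(P_4)$, either $n+8$ has no prime factor larger than $7$, or it is one of $88$,
$99$, $104$, $110$, $117$, $121$. Thus $n$ is one of
\begin{gather*}
  13,\ 16,\ 17,\ 19,\ 20,\ 22,\ 24,\ 27,\ 28,\ 32,\ 34,\ 37,\ 40,\ 41,\\
  42,\ 46,\ 48,\ 52,\ 55,\ 56,\ 62,\ 64,\ 67,\ 72,\ 73,\ 76,\ 80,\ 82,\\
  88,\ 90,\ 91,\ 92,\ 96,\ 97,\ 100,\ 102,\ 104,\ 109,\ 112,\ 113,\ 117,\ 118.
\end{gather*}
Condition $(P_3)$ removes the values for which $n+6=rp$ with $r\le5$ and $p\ge11$.
There remain
\[
  19,\ 22,\ 24,\ 34,\ 42,\ 48,\ 64,\ 72,\ 82,\ 90,\ 92,\ 96,\ 102,\ 104,\ 113 .
\]
Condition $(P_2)$ removes $19$, $22$, $34$, $42$, $82$, $90$ and $102$, for which
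$n+4$ is respectively
\[
  23,\quad2\cdot13,\quad2\cdot19,\quad2\cdot23,\quad2\cdot43,\quad2\cdot47,
  \quad2\cdot53 .
\]
The eight remaining values are those of the statement. None of them satisfies
$(P_5)$:
\[
\begin{array}{c|cccccccc}
  n & 24 & 48 & 64 & 72 & 92 & 96 & 104 & 113\\ \hline
  n+10 & 2\cdot17 & 2\cdot29 & 2\cdot37 & 2\cdot41 & 6\cdot17 & 2\cdot53
       & 6\cdot19 & 3\cdot41
\end{array}
\]
Hence $t(\Lambda)<12$. Since the strength is odd, it is equal to $11$.
\end{proof}

\begin{Remark}
The rank $120$ satisfies $(P_1),\dots,(P_5)$, so the method stops there. Strength
$11$ is attained in ranks $24$, $48$ and $72$. We do not know whether it is attained
in the five other ranks of the list.
\end{Remark}

\end{document}
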